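# The Pauli problem for quadratures: finitely many never suffice for Schwartz states, and one convergent sequence suffices for all pure states

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $h_n$ be the Hermite basis of $L^2(\mathbb R)$, and let $F_\theta h_n=e^{-in\theta}h_n$ be the fractional Fourier transform. If $X$ is position and $P=-i\partial_x$, then $|F_\theta f|^2$ is the distribution of the quadrature $X_\theta=X\cos\theta+P\sin\theta$ in the state $f$.

A set $\Theta$ of angles *determines* a class of functions if, within that class, $|F_\theta f|=|F_\theta g|$ for all $\theta\in\Theta$ forces $g=cf$ with $|c|=1$. The extended Pauli problem [J1] asks which sets are determining.

The free Schrödinger group $U(t)=e^{-itP^2/2}$ satisfies $U(t)^*XU(t)=X+tP$. Observing $|U(t)f|$ is therefore the same as observing $|F_\theta f|$ with $\tan\theta=t$.

### Previous results

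**Non-uniqueness.** Carmeli, Heinosaari, Schultz and Toigo [CHST] gave counterexamples for any three angles, and for finitely many angles with differences in $\pi\mathbb Q$. Andreys and Jaming [AJ] treated finitely many angles with rational cotangents. Fang and Hou [FH] recently proved that no finite set determines $L^2(\mathbb R)$.

Fang and Hou point out that their construction "provides no control of the partners' oscillator energy". It thus leaves open whether finitely many quadratures can determine all states of finite energy, or at least all Schwartz states.

**Uniqueness.** Mixed states are determined only by dense sets of angles [KS]. By continuity, a dense set carries the same information as all angles. For pure states, Pineau, Ramos and Taylor [PRT] proved that an interval of times determines $L^2(\mathbb R)$, even in the presence of a potential.

Jaming [J1, J2] showed that a discrete set of times suffices for band-limited data, and asked whether the set of times can be reduced in general. To my knowledge, no nowhere dense set was known to determine $L^2(\mathbb R)$.

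### New results

**Theorem 1.** For every finite set $\Theta$ there are orthonormal Schwartz functions $f,g$ with $|F_\theta f|=|F_\theta g|$ for all $\theta\in\Theta$. Moreover, the functions that have a non-proportional Schwartz partner with the same data are dense in $\mathcal S(\mathbb R)$.

**Theorem 2.** Let $E\subset\mathbb R$ and $\delta_E(t)=\sup_{|t'-t|\le1}\operatorname{dist}(t',E)$. Suppose that
$$\int_{\mathbb R}\frac{\log^+(1/\delta_E(t))}{1+t^2}\,dt=\infty. \tag{1}$$
If $f,g\in L^2(\mathbb R)$ and $|U(t)f|=|U(t)g|$ for all $t\in E$, then $g=cf$ with $|c|=1$.

The discrete set $E=\{\log n\}$ satisfies (1), since $\delta_E(t)\le Ce^{-t}$ for large $t$. So does $\{-\cot(1/\log n):n\ge2\}$. Rotating by $\pi/2$, we see that **the angles $1/\log n$ determine every pure state**.

Hence, for every class between $\mathcal S$ and $L^2$, no finite set of angles is determining, but a set with a single accumulation point can be. I do not claim that (1) is necessary.

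### Origin of the ideas

Alaifari and Grohs [AG] prove instability of phase retrieval from the following observation. Two vectors whose measurements have almost disjoint supports can be superposed with an almost invisible relative phase. In infinite dimensions there is always room for such a vector outside a given compact set of measurements.

Theorem 1 turns this instability into exact non-uniqueness. We start from such a pair and repeatedly use the room at infinity to cancel the remaining error.

Oscillatory corrections are also used in [FH]. To reach the Schwartz class, we need an error that is smaller than every negative power of the frequencies introduced. We obtain it from exact algebraic identities, within an iteration of Nash–Moser type. Lemma 5 is an analogue of the switching components of discrete tomography. Step 2 of Proposition 7 uses a reference wave, as in off-axis holography.

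Theorem 2 is close in spirit to [AG, §2.1], where phaseless sampling is reduced to the vanishing of a holomorphic product. Our holomorphic function is a polynomial in the Wronskian and its derivatives at complex time. The Wronskian and local smoothing are also central to [PRT].

## 2. Proof of Theorem 1

### 2.1 Notation

Fix $\theta_1,\dots,\theta_N$, distinct modulo $\pi$. We may assume $N\ge2$. Put
$$F_j=F_{\theta_j},\quad X_j=X_{\theta_j}=F_j^*XF_j,\quad T_j(t)=e^{itX_j},\quad s_{jk}=\sin(\theta_j-\theta_k),\quad \mu=\min_{j\ne k}|s_{jk}|.$$
The Weyl relations [Fo] give $T_k(t)^*X_jT_k(t)=X_j+ts_{jk}$ and
$$F_jT_k(t)f(x)=e^{i\gamma(x)}F_jf(x-ts_{jk}), \tag{2}$$
where $\gamma$ is real, affine and independent of $f$. If $k=j$, then $\gamma(x)=tx$.

Write $\|\cdot\|$ for the $L^2$ norm, and let $\|f\|_d^2=\sum_n(1+n)^d|\langle f,h_n\rangle|^2$. These norms are invariant under $F_\theta$ and equivalent to $\sum_{p+q\le d}\|x^p\partial^qf\|$. We use the analogous norms on $\mathbb R^2$. Let $\Pi_R$ be the orthogonal projection onto $V_R=\operatorname{span}\{h_n:n\le R\}$.

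A *pair* is a $\mathbb C^2$-valued function $\Psi=(a,b)^T$. Scalar operators act on each component. Put $J(\Psi)=\operatorname{Im}(\bar ab)$, so that $J(B\Psi)=\det(B)J(\Psi)$ for real matrices $B$.

We will construct linearly independent $a,b\in\mathcal S$ with $J(F_j\Psi)=0$ for all $j$. Then
$$|F_j(a+i\lambda b)|=|F_j(a-i\lambda b)|\qquad(\lambda\in\mathbb R). \tag{3}$$

Let $\tau(\phi)=(\cos\phi,\sin\phi)^T$ and $\tau^\perp(\phi)=(-\sin\phi,\cos\phi)^T$. Note that $J(\alpha\tau+\beta\tau^\perp)=\operatorname{Im}(\bar\alpha\beta)$.

**Definition.** A pair $\Psi$ has *level $R$ and defect $\varepsilon$* if $\Psi\in V_R^2$ and there are real functions $\phi_j$, bounded by $R$ and with spectrum in $[-R,R]$, such that
$$\|\tau^\perp(\phi_j)\cdot F_j\Psi\|\le\varepsilon\qquad(1\le j\le N).$$

### 2.2 Conventions for estimates

Objects below depend on a large parameter $R$. Constants $C$ depend only on the angles, and constants $C_d$ also on $d$. All bounds are uniform over the families considered.

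- A function or pair is *negligible* if its $L^2$ norm is $O(R^{-\infty})$, that is, at most $C_dR^{-d}$ for every $d$. It *lives on* $S$ if its restriction to the complement of $S$ is negligible.
- It is *tame*, written $f\in\mathcal T$, if $\|f\|_d\le C_dR^{C(d+1)}$ for every $d$. We write $f\in\rho\mathcal T$ if $f/\rho$ is tame.
- A real function $\phi$ is a *tame phase* if $\sup|\phi^{(d)}|\le C_dR^{C(d+1)}$ for every $d\ge0$.
- A pair $G$ is *aligned* if $\tau^\perp(\phi)\cdot G$ is negligible for some tame phase $\phi$.

By the Leibniz and chain rules and the Sobolev inequality, tameness is preserved, with a larger exponent $C$, by products and by sums of at most $R^C$ terms. It is also preserved by multiplication by the sine or cosine of a tame phase, and by $T_k(t)$ with $|t|\le R^C$. Real tame functions are tame phases.

We also have
$$\|f\|_{L^2(|x|>r)}\le C_dr^{-d}\|f\|_d,\qquad \|f-\Pi_rf\|\le r^{-d/2}\|f\|_d. \tag{4}$$
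For tame $f$, both quantities are $O(R^{-\infty})$ when $r$ is a sufficiently large fixed power of $R$.

### 2.3 Four lemmas

Part (b) of the first lemma is the Alaifari–Grohs mechanism in the form we need.

**Lemma 3.**

(a) Alignment is preserved by translations, by unimodular scalar functions, and by constant real matrices from a fixed finite set.

(b) A sum of at most $R^C$ aligned pairs, living on sets at mutual distance at least $1$, is aligned.

*Proof.* (a) Only multiplication by a matrix $B$ needs comment. If $B$ is singular, its range lies in the complexification of a fixed real line. Otherwise $B\tau(\phi)$ is parallel to $\tau(\vartheta(\phi))$, where $\vartheta$ is smooth with periodic derivative. Then $\vartheta\circ\phi$ is a tame phase.

(b) Let the sets be $S_l$ and the phases $\phi_l$. Convolve the indicator of the $\frac14$-neighbourhood of $S_l$ with a fixed bump of integral one supported in $(-\frac14,\frac14)$. The result $\eta_l$ equals $1$ on $S_l$ and vanishes on the other sets. Use the phase $\sum_l\eta_l\phi_l$. ∎

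**Lemma 4.** Suppose $\widetilde\Psi$ is tame and every $F_j\widetilde\Psi$ is aligned. For every sufficiently large fixed $\kappa$, and all large $R$, the pair $\Pi_{R^\kappa}\widetilde\Psi$ has level $R^\kappa$ and defect $O(R^{-\infty})$.

*Proof.* By (4), the truncation changes $\widetilde\Psi$ negligibly. Fix a real Schwartz function $\omega$ with spectrum in $[-1,1]$, integral one, and all higher moments zero. Convolve each aligning phase with $R^\kappa\omega(R^\kappa\cdot)$. By Taylor's formula, this changes the phase by at most $C_dR^{-\kappa d+C(d+1)}$ for every $d$. The new phases have the required size and spectrum. ∎

Next consider the real matrix function
$$M(y)=\begin{pmatrix}1\\ \cos y\end{pmatrix}\begin{pmatrix}1&2\cos y\end{pmatrix}=\sum_{\nu=-2}^2M_\nu e^{i\nu y}.$$
Its coefficients are
$$M_0=\mathrm{Id},\qquad M_{\pm1}=\begin{pmatrix}0&1\\ \frac12&0\end{pmatrix},\qquad M_{\pm2}=\begin{pmatrix}0&0\\0&\frac12\end{pmatrix}.$$
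Thus $M(y)$ has rank one, its mean is the identity, its coefficients are real, and
$$\sum_{\nu\ne0}\det M_\nu=-1. \tag{5}$$

Fix positive integers $v_1,\dots,v_N$ such that, for each $j$, the $5^{N-1}$ numbers
$$\sum_{k\ne j}\nu_kv_ks_{jk},\qquad \nu_k\in\{-2,\dots,2\},$$
are at mutual distance at least $1$. Successive powers of a large integer will do. Call this set $S_j$, and note that $0\in S_j$.

For $I\subset\{1,\dots,N\}$, define an operator on pairs by
$$K_I(t)=\prod_{k\in I}M(tv_kX_k),$$
with the factors in increasing order. Write $K$ when $I$ is the full set, and $K_{\ne j}$ when $I$ omits only $j$.

**Lemma 5.** For any pair $\Phi$, the function $F_jK_I(t)\Phi$ is a sum of *pieces*
$$e^{i\gamma_s(x)}B_s(x)\,F_j\Phi(x-ts),$$
indexed by $s$ in a subset of $S_j$ containing $0$. Here $\gamma_s$ is real and the matrices $B_s$ are real and uniformly bounded. Moreover:

(a) If $j\notin I$, the piece $s=0$ is $F_j\Phi$. If $F_j\Phi$ is aligned, so is every piece.

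(b) If $j\in I$, the piece $s=0$ is $M(tv_jx)F_j\Phi(x)$. If $|t|\le R^C$, every piece is aligned, whatever $\Phi$ is.

*Proof.* Expand each factor with $k\ne j$ as $\sum_\nu M_\nu T_k(\nu tv_k)$ and apply (2).

In case (a), each $B_s$ is a constant product of matrices $M_\nu$, and Lemma 3(a) applies.

In case (b), $B_s(x)=B'M(tv_jx+c)B''$, where $B',B''$ are such products and $c$ is real. The range of $M(y)$ is spanned by $\tau(\arctan\cos y)$. Apply Lemma 3(a) to $B'$. ∎

The last lemma realizes a small error as the sum of the errors of polynomially many small pairs, in all directions at once.

**Lemma 6.** Let $\Psi=(a,b)^T$ be a Schwartz pair and $0<\rho\le1$. Suppose $e_j:=J(F_j\Psi)\in\rho^4\mathcal T$ for all $j$. Then there are pairs $\Phi_1,\dots,\Phi_m\in\rho^2\mathcal T$, with $m\le R^C$, such that
$$\rho^{-4}\Big(e_j-\sum_{\lambda=1}^mJ(F_j\Phi_\lambda)\Big)\quad\text{is negligible for every }j.$$

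*Proof.* For $D\in\mathcal S(\mathbb R^2)$ put
$$A_D(p,q)=\int D(x+q/2,x-q/2)e^{ipx}\,dx.$$
The map $D\mapsto A_D$ is a linear change of variables followed by a partial Fourier transform. It is therefore an isomorphism for each norm $\|\cdot\|_d$. With $\zeta_j=(\cos\theta_j,\sin\theta_j)$, we have
$$A_{f\otimes\bar g}(s\zeta_j)=\langle T_j(s)f,g\rangle=\int F_jf\,\overline{F_jg}\,e^{isx}\,dx. \tag{6}$$
Take $D=(b\otimes\bar a-a\otimes\bar b)/2i$ and $A=A_D$. Then $A(s\zeta_j)=\int e_je^{isx}dx$.

We construct a small function that agrees with $A$ on these $N$ lines. Let $\ell_j$ be a nonzero linear form vanishing at $\zeta_j$, and set $A_0=0$. Suppose $A-A_{j-1}$ vanishes on the first $j-1$ lines. Its homogeneous Taylor polynomials at $0$ vanish on those lines too, so those of degree less than $j-1$ are zero. Hence
$$\psi_j(s)=\frac{(A-A_{j-1})(s\zeta_j)}{(\ell_1\cdots\ell_{j-1})(s\zeta_j)}$$
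is a Schwartz function. Define
$$A_j(\zeta)=A_{j-1}(\zeta)+(\ell_1\cdots\ell_{j-1})(\zeta)\,\psi_j(\zeta\cdot\zeta_j)\,e^{-\ell_j(\zeta)^2}.$$
This agrees with $A$ on the first $j$ lines.

Restriction to a line, division by $s^{j-1}$ (by Taylor's formula), and multiplication by a fixed polynomial each lose a bounded number of orders. So $\|A_N\|_d\le C_d\max_j\|e_j\|_{d+C}$. Consequently $A_N=A_{D'}$ with $D'\in\rho^4\mathcal T$.

Expand $D'=\sum_{n\ge0}g_n\otimes h_n$. Then $g_n\in\rho^4\mathcal T$ uniformly in $n$, and
$$\|g_n\|\le C_d\rho^4R^{C(d+1)}(1+n)^{-d/2}.$$
By (6), $e_j=\sum_nF_jg_n\overline{F_jh_n}$. The $h_n$ are uniformly bounded. So if $m$ is the integer part of a large fixed power of $R$, the sum over $n\ge m$ is $\rho^4$ times a negligible function. Take real parts and set $\Phi_{n+1}=(\rho^2h_n,\ i\rho^{-2}g_n)^T$ for $0\le n<m$. ∎

### 2.4 The correction step

**Proposition 7.** There are $\kappa\ge2$ and $R_*$, depending only on the angles, with the following property. Let $\Psi$ have level $R\ge R_*$ and defect $\varepsilon\in(0,1]$, with $\|\Psi\|\le2$. Then there is $\Psi'$ of level $R^\kappa$ and defect $O(R^{-\infty})$ such that
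$$\|\Psi'-\Psi\|\le R^\kappa\varepsilon^{1/8}.$$
The implied constants do not depend on $\Psi$ or $\varepsilon$.

*Proof.* Put $\rho=\varepsilon^{1/8}$. The pair $\Psi$ is tame, and its phases $\phi_j$ are tame by Bernstein's inequality. So $w_j=\tau^\perp(\phi_j)\cdot F_j\Psi$ is tame. The inequality $\|w_j\|_d^2\le\|w_j\|\,\|w_j\|_{2d}$ improves this to $w_j\in\rho^4\mathcal T$.

Therefore $e_j=J(F_j\Psi)\in\rho^4\mathcal T$. Let $\Phi_1,\dots,\Phi_m$ be given by Lemma 6.

In Steps 1 and 2, $y$ is an independent periodic variable. In Step 3 we set $y=Lx$.

**Step 1: cancelling the mean error.** Put $t_\lambda=Qm+\lambda$ for $1\le\lambda\le m$. Choose the fixed integer $Q\ge1$ so large that, for each $j$, the number $0$ and the numbers $t_\lambda s$, $s\in S_j\setminus\{0\}$, are at mutual distance at least $1$. This is possible because, for $s\ne s'$,
$$|t_\lambda s-t_{\lambda'}s'|\ge Qm-m(|s|+|s'|).$$
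Define
$$G_j(x,y)=F_j\Psi(x)+\sum_\lambda\big(M(t_\lambda v_jy)-\mathrm{Id}\big)F_j\Phi_\lambda(x).$$
The $y$-frequencies $0,\pm t_\lambda v_j,\pm2t_\lambda v_j$ are all distinct, and they are bounded by $p:=2(Q+1)m\max_kv_k$. By Parseval's identity and (5),
$$\operatorname{mean}_yJ(G_j)=e_j-\sum_\lambda J(F_j\Phi_\lambda). \tag{7}$$

Fix $j$. Write $G_j=\alpha\tau+\beta\tau^\perp$, with $\tau,\tau^\perp$ evaluated at $\phi_j(x)$. The $y$-Fourier coefficients satisfy
$$\alpha_0\in\mathcal T,\qquad \beta_0=w_j\in\rho^4\mathcal T,\qquad \alpha_l,\beta_l\in\rho^2\mathcal T\quad(l\ne0).$$
Thus
$$c(x):=\operatorname{mean}_y\alpha\bar\beta\in\rho^4\mathcal T.$$
By (7) and Lemma 6, $\rho^{-4}\operatorname{Im}c$ is negligible.

**Step 2: cancelling the oscillating error.** Let $0\le\chi\le1$ be a fixed smooth cutoff, dilated by a power of $R$ so large that $\rho^{-4}c$ and all $\beta_l$ live on $\{\chi=1\}$. Then $\chi$ is tame. Let
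$$p<q_1<\dots<q_N<u_1<u_1'<\dots<u_N<u_N'$$
be a geometric progression whose ratio is a fixed integer at least $10\Lambda/\mu$. Here $\Lambda=\max\{|s|:s\in\bigcup_jS_j\}$.

With $Z=e^{iq_jy}$, define
$$H_j=\rho\chi Z\,\big(\tau+\rho^{-2}(\operatorname{Re}c)\,\tau^\perp\big),$$
$$H_j'=\Big(\rho^{-1}\alpha\beta\bar Z+\rho^{-1}(\alpha\bar\beta-c)Z+\bar\beta Z^2\Big)\tau^\perp,$$
$$\sigma=\rho^{-1}(\beta\bar Z+\bar\beta Z).$$
The function $\sigma$ is real. All $y$-Fourier coefficients of $H_j$, $H'_j$ and $\sigma$ lie in $\rho\mathcal T$. The only frequency of $H_j$ is $q_j$. Because we subtracted the mean $c$, the frequencies $l$ of $H_j'$ satisfy
$$l\ne q_j,\qquad q_j/2\le|l|\le3q_j. \tag{8}$$

Write $G_j+H_j+H_j'=\tilde\alpha\tau+\tilde\beta\tau^\perp$. Then $\tilde\alpha=\alpha+\rho\chi Z$, and multiplying out gives
$$\tilde\beta-\sigma\tilde\alpha=(1-\chi)(\beta+\bar\beta Z^2)+\rho^{-1}(\chi\operatorname{Re}c-c)Z. \tag{9}$$
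Every Fourier coefficient of the right side is negligible.

**Step 3: placing the corrections.** So far we have defined polynomially many tame pairs: $\Psi$, the $\Phi_\lambda$, and the Fourier coefficients of $G_j,H_j,H'_j$. By (4), there is a fixed power $r\ge1$ of $R$ such that all their fractional Fourier transforms live on $[-r,r]$.

Only now do we choose $L=3r/\mu$ and substitute $y=Lx$. After this substitution:

- $H_j$ is aligned, with phase $\phi_j+\arctan(\rho^{-2}\operatorname{Re}c)$.
- $H'_j$ is aligned, with phase $\phi_j+\pi/2$.
- $G_j+H_j+H'_j$ is aligned, with phase $\phi_j+\arctan\sigma(x,Lx)$, by (9).

Let $\mathbf H_j=F_j^{-1}[H_j(x,Lx)]$ and $\mathbf H'_j=F_j^{-1}[H'_j(x,Lx)]$. Set
$$\widetilde\Psi=\Psi+\sum_\lambda\big(K(Lt_\lambda)-\mathrm{Id}\big)\Phi_\lambda+\sum_j\Big(K_{\ne j}(Lu_j)\mathbf H_j+K_{\ne j}(Lu'_j)\mathbf H'_j\Big).$$
This pair is tame, and $\|\widetilde\Psi-\Psi\|\le CR^C\rho$.

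**Step 4: each $F_k\widetilde\Psi$ is aligned.** Fix $k$ and expand by Lemma 5. Say that a piece has *centres* $Y\subset\mathbb R$ if it lives on $LY+[-r,r]$.

The pair $\mathbf H'_j$ is a sum of terms $T_j(Ll)\Xi_l$, where $l$ satisfies (8) and $F_k\Xi_l$ lives on $[-r,r]$. The pair $\mathbf H_j$ is one such term with $l=q_j$. By (2), the complete list of pieces is as follows.

| Piece | Centres | Why it is aligned |
|---|---|---|
| $(G_k+H_k+H'_k)(x,Lx)$ | $0$ | Step 3 |
| From $\Phi_\lambda$, with $s\ne0$ | $t_\lambda s$ | Lemma 5(b) |
| From $\mathbf H_k$ or $\mathbf H'_k$, with $s\ne0$ | $u_ks$ or $u'_ks$ | Step 3 and Lemma 5(a) |
| From $\mathbf H_j$, $j\ne k$, any $s$ | $u_js+q_js_{kj}$ | Lemma 5(b) |
| From $\mathbf H'_j$, $j\ne k$, any $s$ | $u'_js+ls_{kj}$, with $l$ as in (8) | Lemma 5(b) |

The first row collects $F_k\Psi$ and the $s=0$ contributions of the $\Phi_\lambda$, $\mathbf H_k$ and $\mathbf H'_k$.

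We check that centres of different pieces are at distance at least $\mu$.

- The centres in the first two rows are $1$-separated and have modulus at most $\Lambda p$.
- For each $j\ne k$, the two pieces with $s=0$ have centres of modulus in $[\mu q_j/2,3q_j]$. They are $\mu$-separated from each other because $l\ne q_j$.
- For each $u\in\{u_1,u'_1,\dots,u_N,u'_N\}$, the piece with index $s\ne0$ has centres within $3q_N$ of $us$. These have modulus in $[u/2,2\Lambda u]$, and different values of $s$ give $1$-separated sets.

By the choice of the geometric progression, the ranges of moduli just listed are $1$-separated from one another.

The pieces therefore live on sets at mutual distance at least $\mu L-2r=r\ge1$. By Lemma 3(b), $F_k\widetilde\Psi$ is aligned.

Finally, take $\Psi'=\Pi_{R^\kappa}\widetilde\Psi$ with $\kappa$ large, and apply Lemma 4. Since $\Pi_{R^\kappa}\Psi=\Psi$, we have $\|\Psi'-\Psi\|\le CR^C\rho\le R^\kappa\rho$. ∎

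### 2.5 The iteration

Let $a_*\in\mathcal S$ have norm one. In this subsection, constants may also depend on $a_*$. Choose $\theta$ different from every $\theta_j$ modulo $\pi$, and consider the tame pair
$$(a_*,\ e^{iRX_\theta}h_0)^T.$$
After applying $F_j$, its two components live within $\sqrt R$ of $0$ and of $R\sin(\theta_j-\theta)$, respectively. A pair with one zero component is aligned, so Lemmas 3(b) and 4 apply.

For every large $R_0$ we obtain a pair $\Psi_0$ of level $R_0$ and defect $O(R_0^{-\infty})$. As $R_0\to\infty$, its Gram matrix tends to the identity, and its first component tends to $a_*$ in $\mathcal S$.

Apply Proposition 7 repeatedly, with $R_{n+1}=R_n^\kappa$. As long as $\|\Psi_n\|\le2$, we can continue, with positive defects $\varepsilon_n\le C_dR_n^{-d}$ for every $d$. The constants are independent of $n$ and $R_0$. In particular, $\varepsilon_n\le1$ when $R_0$ is large. Since $\Psi_{n+1}-\Psi_n\in V_{R_{n+1}}^2$,
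$$\|\Psi_{n+1}-\Psi_n\|_d\le(1+R_n^\kappa)^{d/2}R_n^\kappa\,\varepsilon_n^{1/8}\le C_d'R_n^{-1}.$$
These bounds sum to at most $2C'_d/R_0$. For large $R_0$, the case $d=0$ keeps $\|\Psi_n\|\le2$, so the iteration never stops.

Thus $\Psi_n$ converges in $\mathcal S$ to a pair $\Psi=(a,b)^T$. Its Gram matrix is close to the identity, so $a$ and $b$ are linearly independent. Since $\|J(F_j\Psi_n)\|_{L^1}\le2\varepsilon_n\to0$, we have $J(F_j\Psi)=0$ for all $j$.

As $R_0\to\infty$, we have $a\to a_*$ in $\mathcal S$. Taking a small $\lambda\ne0$ in (3) proves the density assertion.

Integrating $J(F_j\Psi)=0$ shows that $\langle a,b\rangle$ is real. So the Gram–Schmidt process acts by a real matrix, and it preserves the conditions $J(F_j\Psi)=0$. We may therefore take $a,b$ orthonormal. Then $(a\pm ib)/\sqrt2$ are orthonormal and have the same data, by (3). ∎

## 3. Proof of Theorem 2

The notation in this section is independent of Section 2.

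Assume $\|f\|,\|g\|\le1$, and put $e(t,x)=|U(t)f|^2-|U(t)g|^2$. The map $t\mapsto e(t,\cdot)\in L^1$ is continuous, so we may assume that $E$ is closed. Since $E$ is nonempty, $\|f\|=\|g\|$. It suffices to prove that $f$ and $g$ are linearly dependent.

For $z=t-is$ with $s>0$, let $u(z,\cdot)=e^{-izP^2/2}f$ and $v(z,\cdot)=e^{-izP^2/2}g$. These functions are holomorphic in $z$ and entire in $x$. Primes and superscripts denote $x$-derivatives. Put
$$D_{jk}=u^{(j)}\overline{u^{(k)}}-v^{(j)}\overline{v^{(k)}},\qquad W=uv'-u'v.$$
If $W(z,\cdot)\equiv0$ for a single $z$, then $u(z,\cdot)$ and $v(z,\cdot)$ are dependent, and hence so are $f$ and $g$.

### 3.1 Linear estimates

We use the local smoothing estimate [CS, Sj, V]: for $\chi\in C_c^\infty(\mathbb R)$ and any interval $I$ of length at most $4$,
$$\int_I\|\chi U(t)f\|_{H^{1/2}}^2\,dt\le C_\chi\|f\|^2.$$

**Lemma 8.** Let $\delta=\delta_E(t_0)\le1$ and $x\in\mathbb R$. Let $\psi_t$ be a measurable family of bounded $C^2$ functions with $|\psi_t'(y)|+|\psi_t''(y)|\le(1+(y-x)^2)^{-1}$. Then
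$$\int_{t_0-1}^{t_0+1}\Big|\int e(t,y)\psi_t(y)\,dy\Big|\,dt\le C\delta.$$

*Proof.* We may take $\psi_t$ real. Choose a real $\chi\in C_c^\infty$ whose translates $\chi_n=\chi(\cdot-x-n)$ satisfy $\sum_{n\in\mathbb Z}\chi_n^2=1$. Put
$$\mathcal N(t)=\sum_n\frac{\|\chi_nU(t)f\|_{H^{1/2}}^2+\|\chi_nU(t)g\|_{H^{1/2}}^2}{1+n^2}.$$
Local smoothing gives $\int_{t_0-2}^{t_0+2}\mathcal N\le C$.

For a Schwartz solution $w$ and a fixed test function $\psi$ as in the statement, the continuity equation gives
$$\frac d{dt}\int\psi|w|^2=\int\psi'\operatorname{Im}(\bar ww')=\sum_n\operatorname{Im}\int\psi'\,\overline{\chi_nw}\,(\chi_nw)'.$$
Multiplication by a function with bounded $C^1$ norm is bounded on $H^{1/2}$. Using $H^{1/2}$–$H^{-1/2}$ duality and then density of Schwartz data, we obtain
$$\Big|\int\big(e(t_2,y)-e(t_1,y)\big)\psi(y)\,dy\Big|\le C\Big|\int_{t_1}^{t_2}\mathcal N\Big|.$$
Take $t_2=t$, $\psi=\psi_t$, and $t_1\in E$ within $\delta$ of $t$. Since $e(t_1,\cdot)=0$, the inner integral in the statement is at most $C\int_{t-\delta}^{t+\delta}\mathcal N$. Now integrate in $t$. ∎

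**Lemma 9.** There is an absolute constant $\gamma>0$ with the following property. If $|t-t_0|\le\frac12$, $0<s\le1$ and $s\ge\delta_E(t_0)^\gamma$, then
$$|\partial_x^mD_{jk}(t-is,x)|\le Cs^{(m+1-j-k)/2}\qquad(0\le j,k,m\le2,\ x\in\mathbb R). \tag{10}$$
If $\delta_E(t_0)=0$, then also $D_{jk}(t-is,x)=o(s^{(1-j-k)/2})$ as $s\to0$.

*Proof.* Let $\hat f$ be the unitary Fourier transform, and put
$$\mathcal K(\xi,p)=\hat f(\xi+\tfrac p2)\overline{\hat f(\xi-\tfrac p2)}-\hat g(\xi+\tfrac p2)\overline{\hat g(\xi-\tfrac p2)}.$$
Then $\int|\mathcal K|\,d\xi\le2$, and
$$\tilde e(t,p):=\int e(t,y)e^{-ipy}dy=\int e^{-it\xi p}\,\mathcal K(\xi,p)\,d\xi.$$
Fourier inversion gives
$$\partial_x^mD_{jk}=\frac1{2\pi}\iint(ip)^m\big(i(\xi+\tfrac p2)\big)^j\big(-i(\xi-\tfrac p2)\big)^ke^{-s\xi^2-sp^2/4}\,e^{ipx-it\xi p}\,\mathcal K\,d\xi\,dp.$$
Write the polynomial times the Gaussian as a Fourier integral in $\xi$, with dual variable $\tau p$. This yields
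$$\partial_x^mD_{jk}(t-is,x)=s^{-(j+k+m+1)/2}\iint\Gamma\Big(\sqrt s\,p,\frac{\tau p}{\sqrt s}\Big)|p|\,e^{ipx}\,\tilde e(t+\tau,p)\,dp\,d\tau. \tag{11}$$
Here $\Gamma(p,q)$ is $p^me^{-(p^2+q^2)/4}$ times a polynomial that depends only on $j,k,m$.

*The region $|\tau|\ge\frac12$.* We have $|\tilde e|\le2$ and $|\Gamma(p,q)|\le C|p|^me^{-q^2/8}$. So the $p$-integral is at most $Cs^{m+1}|\tau|^{-m-2}$. This region contributes at most the right side of (10).

*The region $|\tau|\le\frac12$.* The $p$-integral equals $\int a_{s,\tau}(x-y)e(t+\tau,y)\,dy$, where
$$a_{s,\tau}(y)=\int\Gamma(\sqrt s\,p,\tau p/\sqrt s)\,|p|\,e^{ipy}\,dp.$$
Integrate by parts twice, noting that the second derivative of $|p|$ is a finite measure. We find that $a_{s,\tau}$ and its first two derivatives are bounded by $Cs^{-C}(1+y^2)^{-1}$. By Lemma 8, this region contributes at most $C\delta_E(t_0)s^{-C}$. This proves (10) for small $\gamma$.

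If $\delta_E(t_0)=0$, the second region contributes nothing. Rescaling $p$ in (11) then gives
$$s^{(j+k-1)/2}|D_{jk}|\le C\int_{|\tau|\ge1/2}\int\tau^{-2}|p|e^{-p^2/8}\,\big|\tilde e(t+\tau,\sqrt s\,p/\tau)\big|\,dp\,d\tau.$$
This tends to zero by dominated convergence, since $\tilde e(\cdot,0)=\|f\|^2-\|g\|^2=0$. ∎

### 3.2 A holomorphic function that must vanish

Put $A=|W|^2$ and $B=W'\overline W$. Direct expansion gives
$$A=D_{01}D_{10}-D_{00}D_{11},\qquad B=D_{01}D_{20}-D_{00}D_{21}.$$
In the range of Lemma 9, it follows that
$$|A^{(m)}|\le Cs^{m/2},\qquad |B^{(m)}|\le Cs^{(m-1)/2}\qquad(0\le m\le2). \tag{12}$$

**The interval case.** Suppose $\delta_E(t_0)=0$ for some $t_0$. This case is contained in [PRT], but here it follows at once. For fixed $x$, the function $W(\cdot,x)$ is bounded and holomorphic in the rectangle $|t-t_0|<\frac12$, $0<s<1$. By the last assertion of Lemma 9, it tends to zero as $s\to0$. By boundary uniqueness, $W\equiv0$, so $f$ and $g$ are dependent.

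**The general case.** From now on assume $\delta_E>0$ everywhere. Define
$$G=W^3\big(W^2W'''-3WW'W''+2(W')^3\big).$$
This function is holomorphic in $z$. Where $W\ne0$, we have $G=W^6(W'/W)''$ and $W'/W=B/A$. Hence, in the range of Lemma 9, (12) gives
$$|G|=|A^3(B/A)''|=\big|B''A^2-2B'A'A-BA''A+2B(A')^2\big|\le C\sqrt s. \tag{13}$$
The bound is trivial where $W=0$. For $s\ge1$, each derivative of $u$ and $v$ is bounded by Cauchy–Schwarz, so $|G|\le C$ there.

Fix a real $x$ and a point $t_0$ with $s_0:=\delta_E(t_0)^\gamma\le1$. Consider the rectangle
$$|t-t_0|<\tfrac12,\qquad s_0<s<s_0+3.$$
We have $|G|\le C$ throughout it, and $|G|\le C\sqrt{s_0}$ on the side $s=s_0$. Seen from $t_0-2i$, that side has harmonic measure bounded below by an absolute constant. The two-constants theorem gives an absolute $c>0$ with
$$|G(t_0-2i,x)|\le C\min(1,\delta_E(t_0))^c.$$
This bound also holds trivially when $\delta_E(t_0)>1$. By (1),
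$$\int\frac{\log|G(t-2i,x)|}{1+t^2}\,dt=-\infty.$$
This is impossible for a nonzero bounded holomorphic function on the half-plane $s>1$ [Ga, Ch. II]. Hence **$G\equiv0$**.

### 3.3 Excluding Gaussian Wronskians

Suppose, for a contradiction, that $f$ and $g$ are independent. Then $W(z,\cdot)\not\equiv0$ for every $z$. Since $G\equiv0$, the meromorphic function $W'/W$ is affine in $x$.

So $W$ has no zeros, and $\log W$ is a polynomial of degree at most two in $x$. The same is then true of $W''/W$ and $\partial_zW/W$.

**A differential equation in $x$.** Write $W_{jk}=u^{(j)}v^{(k)}-u^{(k)}v^{(j)}$. The Schrödinger equation $\partial_zu=\frac i2u''$, and the same equation for $v$, give
$$\partial_zW=\tfrac i2(W_{03}-W_{12}),\qquad W''=W_{03}+W_{12}.$$
Thus $W_{12}/W$ also has degree at most two in $x$. Both $u$ and $v$ satisfy
$$y''-\frac{W'}Wy'+\frac{W_{12}}Wy=0.$$
At $z_0=-i$, this says that $u(z_0,\cdot)$ and $v(z_0,\cdot)$ are annihilated by an operator $\mathcal Q(X,P)$ of total degree two, with nonzero coefficient of $P^2$.

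On the Fourier side, passing from $z_0$ to $z$ is multiplication by $e^{-i(z-z_0)\xi^2/2}$. So $\mathcal Q(X-(z-z_0)P,P)$ annihilates $u(z,\cdot)$ and $v(z,\cdot)$. That is, both functions satisfy
$$a(z)y''+b(z,x)y'+c(z,x)y=0, \tag{14}$$
where $a,b,c$ are polynomials and $a(z_0)\ne0$.

**Continuation in time.** Combining (14), its $x$-derivative and the Schrödinger equation, we find that $Y=(u,u')^T$ solves
$$\partial_zY=a(z)^{-2}\mathcal R(z,x)Y,$$
where $\mathcal R$ is a polynomial matrix. The same holds for $(v,v')^T$.

Choose $T>1$ such that all zeros of $a$ have modulus less than $T-1$. By the theory of linear differential equations, $u$ and $v$ continue holomorphically in $z$ to the half-plane $\operatorname{Re}z>T$. The continuations are jointly continuous in $(z,x)$. By Gronwall's inequality along segments, they are bounded by $C_x\exp(C_x|z|^n)$ for some integer $n$.

For real $t>T$, the continuations agree almost everywhere with $U(t)f$ and $U(t)g$. This is because $u(t-is,\cdot)\to U(t)f$ in $L^2$ as $s\to0$, and likewise for $v$. Therefore, for every real $x$, the function
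$$\Delta_x(z)=u(z,x)\overline{u(\bar z,x)}-v(z,x)\overline{v(\bar z,x)}$$
is holomorphic in $\operatorname{Re}z>T$, obeys a bound of the same form, and vanishes on $E\cap(T,\infty)$.

**Counting zeros.** The function $\delta_E$ is continuous and positive, so (1) diverges at $+\infty$ or at $-\infty$. Complex conjugation reverses time, so we may assume from the outset that it diverges at $+\infty$. Then
$$\sum_{t\in E,\ t>T+1}t^{-d}=\infty\qquad\text{for every }d>0. \tag{15}$$
Indeed, otherwise $E\cap[t-2,t+2]$ would have $O(t^d)$ points for large $t$. That would give $\delta_E(t)\ge ct^{-d}$, and (1) would converge at $+\infty$.

Take an integer $k>n$. The function $e^{-(z-T)^k}\Delta_x(z)$ is bounded in the sector $|\arg(z-T)|<\pi/(4k)$. The map $z\mapsto(z-T)^{2k}$ sends this sector conformally onto the right half-plane. By (15), the images of the zeros violate the Blaschke condition. Hence $\Delta_x\equiv0$ for every $x$.

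It follows that $|U(t)f|=|U(t)g|$ for all $t>T$. By the interval case, $f$ and $g$ are dependent. This contradiction proves Theorem 2. ∎

## References

[AG] R. Alaifari and P. Grohs, *Phase retrieval in the general setting of continuous frames for Banach spaces*, SIAM J. Math. Anal. 49 (2017), 1895–1911.

[AJ] S. Andreys and P. Jaming, *Zak transform and non-uniqueness in an extension of Pauli's phase retrieval problem*, Anal. Math. 42 (2016).

[CHST] C. Carmeli, T. Heinosaari, J. Schultz and A. Toigo, *Nonuniqueness of phase retrieval for three fractional Fourier transforms*, Appl. Comput. Harmon. Anal. 39 (2015).

[CS] P. Constantin and J.-C. Saut, *Local smoothing properties of dispersive equations*, J. Amer. Math. Soc. 1 (1988).

[FH] X. Fang and S. Hou, *The Pauli problem for finitely many quadratures*, arXiv:2612.01046.

[Fo] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

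[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[J1] P. Jaming, *Uniqueness results in an extension of Pauli's phase retrieval problem*, Appl. Comput. Harmon. Anal. 37 (2014).

[J2] P. Jaming, *Phase retrieval for solutions of the Schrödinger equations*, arXiv:2503.22447.

[KS] J. Kiukas and J. Schultz, *Informationally complete sets of Gaussian measurements*, J. Phys. A 46 (2013).

[PRT] B. Pineau, J. P. G. Ramos and M. A. Taylor, *Phase retrieval for Schrödinger evolutions*, arXiv:2609.30511.

[Sj] P. Sjölin, *Regularity of solutions to the Schrödinger equation*, Duke Math. J. 55 (1987).

[V] L. Vega, *Schrödinger equations: pointwise convergence to the initial data*, Proc. Amer. Math. Soc. 102 (1988).
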